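\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}

\title{On Minimax Empirical Bayes Estimation of Variances\\ under Arbitrary Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of $N$ normal variances from $k\ge5$ replicates when both the prior and the correlations among the $N$ variables are unknown. We construct one estimator with two properties. First, it is exactly minimax: for every $N\ge4$ and every covariance matrix its risk is at most that of the best multiple of the sample variances, and it is strictly smaller when the rank is at least four. Second, for every prior it does asymptotically as well as the Bayes rule based on the sample variance, provided that the root mean square correlation $\alpha$ tends to zero. For priors with polynomial tails its regret is at most of order $\alpha^2$ up to a logarithmic factor, and no estimator improves on $\alpha^2$. We also prove that no function of the sample variances alone has both properties. The construction joins the F-modeling estimator of Kwon and Zhao to a Stein effect that survives any correlation.
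\end{abstract}

{\bf Keywords: compound decision, dependence, F-modeling, minimaxity, regret.}

\section{Introduction}\label{sec:intro}

Empirical Bayes methods, which go back to \cite{Robbins51,Robbins56}, learn a decision rule from many parallel problems. One of their most common uses is to estimate the variances of thousands of genes from a handful of arrays. \cite{Smyth04} did this with an inverse gamma prior and \cite{Lu16} with a mixture of such priors. \cite{Koenker17} and \cite{Ignatiadis25} left the prior unrestricted and estimated it by maximum likelihood. An early treatment is \cite{Robbins82}.

\cite{Kwon23} found that under one scale-invariant loss the Bayes rule is a ratio of two tail integrals of the marginal distribution function. Substituting the empirical distribution function gives their F-modeling estimator. For independent sample variances they proved that it converges to the Bayes rule uniformly on bounded sets, and they left its decision-theoretic analysis open. Decision theory asks two questions of such an estimator. Does its risk approach the Bayes risk, and how fast? Can it be worse than not shrinking at all? The second question belongs to the tradition of \cite{Stein56} and \cite{Brown66}, in which \cite{Berger80} and \cite{DasGupta86} found estimators of gamma scale parameters that improve on the standard one everywhere.

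All of these guarantees for many variances assume independence, and genes are not independent. \cite{Qiu05} showed that correlation can make empirical Bayes analyses of microarrays highly unstable. \cite{Efron10} identified the root mean square correlation $\alpha$ as the main determinant of the accuracy of an empirical distribution function. Theory under general dependence is recent and concerns normal means. \cite{Chen26} proved consistency of the nonparametric maximum likelihood estimator. \cite{Han26} proved that for compactly supported priors its regret on a fresh observation is at most $\|R\|_{\rm op}/N$ up to logarithmic factors, where $R$ is the correlation matrix. Such bounds offer no protection when the correlation is strong.

In this paper we answer both questions for variances, with one estimator and with no restriction on the covariance matrix. The estimator is never worse than the best multiple of the sample variances (Theorem \ref{thm:minimax}). It is asymptotically optimal for every prior when $\alpha\to0$ (Theorem \ref{thm:every}). It attains the minimax regret $\alpha^2$ up to a logarithmic factor without knowing $\alpha$ (Theorem \ref{thm:rate}). To our knowledge it was not previously known whether the standard estimator can be dominated at all in this setting. The estimator uses the replicates and not only the sample variances, and this is unavoidable (Theorem \ref{thm:imposs}).

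Several ingredients are adapted from earlier work. The expansion of a James--Stein correction with a large constant in its denominator follows \cite{Stein56} and \cite{Brown66}. Improving a variance estimate through a statistic that seems irrelevant to it is in the spirit of \cite{Stein64}. Regularizing an empirical Bayes rule where the data are sparse follows \cite{Zhang97}, and the use of Mehler's expansion follows \cite{Efron10}. Our anti-concentration bound uses the rectangle argument of \cite{Carbery99}.

\section{Empirical Bayes Estimator for Correlated Variances}\label{sec:est}

Let $X$ be an $N\times k$ matrix with rows
\begin{equation}\label{eq:model}
x_i=\sigma_iz_i,\qquad i=1,\ldots,N,
\end{equation}
where the matrix with rows $z_i$ has independent $N(0,R)$ columns. The correlation matrix $R=(\rho_{ij})$ is unknown and may be singular. In a linear model, $X$ is a matrix of orthonormal residual contrasts and $k$ is the residual degrees of freedom. We assume $N\ge4$ and $k\ge5$. The variances are either \emph{fixed}, with empirical distribution $G_N$, or \emph{random}, meaning that they are independent draws from a prior $G$ and independent of the $z_i$. With fixed variances, the covariance matrix $\Sigma=(\sigma_i\sigma_j\rho_{ij})$ is an arbitrary positive semidefinite matrix with positive diagonal. Put
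\[
U_i=|z_i|^2,\qquad s_i^2=|x_i|^2/k,\qquad y_i=\log s_i^2,\qquad \omega_i=\sigma_i^2/s_i^2=k/U_i .
\]
We write every estimator as $\hat\sigma_i^2=s_i^2/q_i$, where $q_i=q_i(X)$, and use the loss of \cite{Kwon23}:
\begin{equation}\label{eq:loss}
\cL(q)=\frac1N\sum_{i=1}^N\Big(\frac{\sigma_i^2}{\hat\sigma_i^2}-1\Big)^2=\frac1N\sum_{i=1}^N(\omega_iq_i-1)^2,\qquad \cR(q)=E\cL(q).
\end{equation}
The best multiple of $s_i^2$ corresponds to $q_0=(k-4)/k$. We call it the standard estimator. Its risk is $r_0=2/(k-2)$ for every $\Sigma$, and this is the minimax risk. For $k\le4$ all multiples of $s_i^2$ have infinite risk. We write $r(G)$ for the Bayes risk of estimating $\sigma^2\sim G$ from its own sample variance. The regret is $\cR(q)-r(G)$, with $G=G_N$ for fixed variances.

The first theorem shows that the sample variances alone do not suffice.

\begin{theorem}\label{thm:imposs}
Assume Model (\ref{eq:model}) with fixed variances. Let $q$ depend on $X$ only through $s_1^2,\ldots,s_N^2$, and let $\bar\cR(q)$ be its supremum risk over nonsingular $\Sigma$.
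\begin{enumerate}
\item[(i)] If $\bar\cR(q)\le r_0$, then $q_i=q_0$ almost everywhere for all $i$.
\item[(ii)] If a sequence of such estimators has $\cR(q)\to0$ as $N\to\infty$ under $\Sigma=\sigma^2I$ for each $\sigma^2$, then
\[
\liminf_{N\to\infty}\bar\cR(q)\ge\frac{2(k+2)}{k-4}\,r_0 .
\]
\end{enumerate}
\end{theorem}

The hypothesis of (ii) asks for asymptotic optimality only under independence and only for point-mass priors. For $k=5$, the conclusion is that some covariance matrix makes the estimator about $14$ times worse than the standard one.

Our estimator has three parts. The first is F-modeling. Let $\nu=k/2$ and
\[
a(u)=\nu e^{-(\nu-1)u}\,\I(u\ge0),\qquad b(u)=\nu^2(e^u-1)e^{-(\nu-1)u}\,\I(u\ge0).
\]
Let $F$ be the marginal distribution function of the log sample variance under $G$, and let $F_N$ be the empirical distribution function of $y_1,\ldots,y_N$. Put
\[
A(x)=\int a(y-x)\,dF(y),\qquad B(x)=\int b(y-x)\,dF(y),
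\]
and define $\hat A,\hat B$ in the same way from $F_N$. The formula of \cite{Kwon23} says that the Bayes rule is $q^*=A/B$, evaluated at $y_i$. For $\lambda\ge1$ we define
\begin{equation}\label{eq:F}
q_i^F(\lambda)=\min\{\hat A(y_i)/\hat B(y_i),\ \lambda\},
\end{equation}
reading the ratio as $\infty$ when $\hat B(y_i)=0$. Except at the largest sample variance, this is their estimator with the floor $s_i^2/\lambda$ imposed on it.

The second part is a correction that involves four variables at a time. Fix constants $\varepsilon\in(0,1/4)$ and $T_0\ge1$. For $y\in\mathbb R^4$, let $t_l=y_l-(y_1+\cdots+y_4)/4$ and
\[
T(y)=(T_0^2+|t|^2)^{1/2},\qquad h_l(y)=\frac{2}{T(y)}-\frac{t_l}{T(y)^2}.
\]
Given four rows $x_1,\ldots,x_4$, let $\hat R$ be the matrix with entries $x_j\cdot x_l/(|x_j||x_l|)$, and set
\begin{equation}\label{eq:four}
d=(\det\hat R)^{1/10},\qquad q_l^{(4)}=q_0\{1-\varepsilon\,d\,h_l(y)\},\qquad w=d/T(y)^2 .
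\end{equation}
The term $-t_l/T^2$ is a James--Stein correction on the log scale, which helps when the four variables are nearly independent. The term $2/T$ helps when they are not, because a large $d$ is then evidence that the sample variances are too small. The factor $d$ switches both terms off in the degenerate cases.

\begin{theorem}\label{thm:four}
There are $\varepsilon,T_0,c,C>0$, depending only on $k$, such that for $N=4$ and every $\Sigma$,
\[
\cR(q^{(4)})\le r_0-c\,\Delta_4(\Sigma),\qquad (Ew^7)^{1/7}\le C\,\Delta_4(\Sigma),
\]
where $\Delta_4(\Sigma)=(\det R)^{1/10}/T(\tau)^2$ and $\tau_l=\log\sigma_l^2$.
\end{theorem}

We fix $\varepsilon$ and $T_0$ as in this theorem. For general $N$ we average over all index tuples, with repetitions allowed:
\[
q_i^S=\frac1{N^3}\sum_{j,l,m}q_1^{(4)}(x_i,x_j,x_l,x_m),\qquad
\bar w=\frac1{N^4}\sum_{i,j,l,m}w(x_i,x_j,x_l,x_m).
\]
Likewise, $\Delta(\Sigma)$ denotes the average of $\Delta_4$ over the $N^4$ corresponding $4\times4$ submatrices of $\Sigma$. It is positive exactly when $\Sigma$ has rank at least four.

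The third part chooses between $q^F$ and $q^S$. Let $n_i=(x_{i3}^2+\cdots+x_{ik}^2)^{1/2}$ and
\[
Q=\frac1N\sum_{i=1}^N\arctan\frac{x_{i1}}{n_i}\,\arctan\frac{x_{i2}}{n_i},\qquad
\hat p_n=\frac1{N^2}\sum_{i,j}\I(|y_i-y_j|>n).
\]
The statistic $Q$ is very small under weak correlation and is unlikely to be very small otherwise. The statistic $\hat p_n$ measures the spread of the sample variances. Put
\[
H=\lfloor\log^2|Q|\rfloor,\qquad \Lambda=\min\{H,\ \hat p_H^{-1/3}\},\qquad K=\{\Lambda\bar w\ge C_0\},
\]
where $C_0\ge1$ is a constant. The proposed estimator is
\begin{equation}\label{eq:proposed}
\hat\sigma_i^2=s_i^2/\hat q_i,\qquad
\hat q_i=\begin{cases}q_i^F(\Lambda)&\text{if $K$ occurs},\\ q_i^S&\text{otherwise}.\end{cases}
\end{equation}
It is equivariant under a common change of scale and under permutations of the variables.

\section{Theoretical Properties}\label{sec:theory}

We begin with the guarantee that holds in every finite sample.

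\begin{theorem}\label{thm:minimax}
There are $C_0$ and $c>0$, depending only on $k$, such that for every $N\ge4$ and every $\Sigma$,
\[
\cR(\hat q)\le r_0-c\,\Delta(\Sigma).
\]
Thus $\hat q$ is minimax, and it is strictly better than the standard estimator whenever $\Sigma$ has rank at least four.
\end{theorem}

From now on $C_0$ is fixed as in this theorem. By conditioning, $\cR(\hat q)\le r_0$ also holds for random variances, whatever the prior. We measure dependence by
\[
\kappa_i=\frac1N\sum_{j}\rho_{ij}^2,\qquad \alpha^2=\frac1N\sum_i\kappa_i,\qquad \kappa=\max_i\kappa_i .
\]
Since $R$ dominates the outer product of any one of its columns with itself, we have
\begin{equation}\label{eq:order}
1/N\le\alpha^2\le\kappa\le\|R\|_{\rm op}/N\le\alpha .
\end{equation}

\begin{theorem}\label{thm:every}
Consider any sequence of correlation matrices with $\alpha\to0$.
\begin{enumerate}
\item[(i)] For fixed variances such that the empirical distributions of the $\log\sigma_i^2$ are tight after centering, $\limsup\{\cR(\hat q)-r(G_N)\}\le0$.
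\item[(ii)] For random variances with an arbitrary prior $G$ on $(0,\infty)$, $\limsup\cR(\hat q)\le r(G)$.
\end{enumerate}
\end{theorem}

To obtain rates, we first study the F-modeling estimator by itself. Let
\[
L=8\log(e/\alpha),\qquad M(\eta)=\int\min\{B(x),\eta\}\,dx .
\]
The ratio $M(\eta)/\eta$ is an effective width of the prior on the log scale. Since $B$ is integrable, $M(\eta)\to0$ as $\eta\to0$ for every prior.

\begin{theorem}\label{thm:F}
Let $\lambda$ be any statistic with $5L\le\lambda\le\bar\lambda$, where $\bar\lambda$ is a constant. For every prior and every $R$,
\[
\cR\{q^F(\lambda)\}-r(G)\le C\bar\lambda^2L^4M(\eta),
\]
where $C$ depends only on $k$. Here $\eta=\alpha^2$ for random variances, while $\eta=\kappa$ and $G=G_N$ for fixed variances.
\end{theorem}

This is a bound for the $N$ variances that generated the data. No sample splitting or fresh observation is involved. For $0<\beta\le1/2$, let $\cG_\beta$ be the set of priors for which
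\[
\int\{(\sigma^2/u)^\beta+(u/\sigma^2)^\beta\}\,dG\le1/\beta\quad\text{for some }u>0 .
\]
Any prior with a finite moment of some positive order and of some negative order lies in some $\cG_\beta$. This includes finite mixtures of inverse gamma, inverse Gaussian, log-normal and point-mass priors.

\begin{corollary}\label{cor:F}
If $G\in\cG_\beta$ and $\lambda=40\log(eN)$, the regret of $q^F(\lambda)$ is at most $C\eta\log^7(eN)$, with $\eta$ as in Theorem \ref{thm:F} and $C$ depending only on $k$ and $\beta$.
\end{corollary}

The estimator in this corollary is subject to Theorem \ref{thm:imposs}(ii). The last theorem shows that the protection in Theorem \ref{thm:minimax} costs at most a logarithmic factor in the worst-case regret.

\begin{theorem}\label{thm:rate}
(i) Let $G\in\cG_\beta$, and let $\eta$ be as in Theorem \ref{thm:F}. For every $N\ge4$ and every $R$,
\[
\cR(\hat q)-r(G)\le C\eta\log^9(e/\eta),
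\]
where $C$ depends only on $k$ and $\beta$.

(ii) Let $1/N\le\eta_0\le1$. For every estimator $q$ there are a point-mass prior $G\in\cG_\beta$ and a matrix $R$ with $\alpha^2\le\kappa\le\eta_0$ such that $\cR(q)-r(G)\ge2\eta_0/(3k)$.
\end{theorem}

For random variances the effective sample size is therefore $1/\alpha^2$. By (\ref{eq:order}), this is never less than the effective sample size $N/\|R\|_{\rm op}$ found for means by \cite{Han26}, and it can be as large as its square. For instance, with a common correlation $\rho\ge N^{-1/2}$ the two are of order $1/\rho^2$ and $1/\rho$. Part (ii) also shows that the condition $\alpha\to0$ in Theorem \ref{thm:every} cannot be dropped.

\section{Conclusion}\label{sec:conclusion}

For normal variances, exact minimaxity over all covariance matrices is compatible with nonparametric empirical Bayes optimality, provided that the replicates are retained. The benchmark $r(G)$ is the usual marginal one. A Bayes rule that also knew $R$ could do better, and we do not compete with it.

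The constants $\varepsilon$, $T_0$ and $C_0$ come from the proofs, and we have not evaluated them. The switch in (\ref{eq:proposed}) is certainly very conservative, so we make no claim about the size of the improvement at moderate $N$ and report no numerical study. Practical constants, the exact power of the logarithm, other losses and unequal degrees of freedom remain open.

\appendix
\section{Technical proofs}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $k$ and may change from line to line. They never depend on $C_0$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\ell(q)=(\omega q-1)^2$. Let $P=G\otimes N(0,I_k)$ be the law of one pair $(\sigma^2,z)$, and let $P_N$ be the empirical law of the pairs $(\sigma_i^2,z_i)$. Recall that $\omega$ has finite moments of all orders below $5/2$.

Given $\sigma^2=\theta$, the density of the sample variance is $f_\theta(s)\propto s^{\nu-1}e^{-\nu s/\theta}$. Direct integration gives
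\[
\theta f_\theta(s)=\nu\int_s^\infty(s/t)^{\nu-1}f_\theta(t)\,dt,\qquad
\theta^2f_\theta(s)=\nu^2\int_s^\infty(t-s)(s/t)^{\nu-1}f_\theta(t)\,dt .
\]
These are the identities behind the formula of \cite{Kwon23}. They show that for every prior and every $\varphi\ge0$,
\begin{equation}\label{eq:AB}
P\{\omega\varphi(y)\}=\int\varphi A\,dx,\qquad P\{\omega^2\varphi(y)\}=\int\varphi B\,dx .
\end{equation}
Equivalently, with $\phi(u)=\nu^\nu e^{\nu u-\nu e^u}/\Gamma(\nu)$ and $u=x-\log\theta$,
\begin{equation}\label{eq:AB2}
A(x)=\int e^{-u}\phi(u)\,dG(\theta),\qquad B(x)=\int e^{-2u}\phi(u)\,dG(\theta).
\end{equation}
Hence a rule $q(y)$ has Bayes risk $r(G)+\int B(q-q^*)^2dx$, where $q^*=A/B$.

The first lemma is classical. We prove it by the method of \cite{Blyth51}.

\begin{lemma}\label{lem:one}
For a single variance $\theta$ and any $k\ge5$, a rule $q(y)$ whose risk is at most $2/(k-2)$ for almost every $\theta$ equals $q_0$ almost everywhere. In particular, the minimax risk is $2/(k-2)$.
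\end{lemma}

\begin{proof}
Give $\tau=\log\theta$ the unnormalized density $e^{-|\tau|/n}$, and define $A_n,B_n$ by (\ref{eq:AB2}). Differentiating the kernel gives $B_n'=\nu(q_0B_n-A_n)$, and differentiating the prior density gives $|B_n'|\le B_n/n$. So the integrated risk of $q_0$ exceeds the minimum by
\[
\int(q_0B_n-A_n)^2/B_n\le(\nu n)^{-2}\int B_n\le C/n .
\]
The integrated risk of $(q+q_0)/2$ is below that of $q_0$ by at least $\frac14\int B_n(q-q_0)^2$. This integral is therefore at most $C/n$. Since $B_n$ increases to a positive constant, $q=q_0$ almost everywhere.
\end{proof}

Applied to $R=11^\top$ with equal variances, the lemma and the convexity of the loss in $q$ show that $r_0$ is the minimax risk in Model (\ref{eq:model}).

\pf{Theorem \ref{thm:imposs}}
Let $\tau=(\log\sigma_i^2)_i$ and $R_\epsilon=(1-\epsilon)11^\top+\epsilon I$. Under $R_\epsilon$ we have $y=\tau+u_\epsilon$, and the vectors $u_\epsilon$ can be coupled so that $u_\epsilon\to u_0$ almost surely. For a continuous probability density $\pi$ on $\mathbb R^N$, the risk integrated against $\pi$ is
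\[
E\int\pi(y-u_\epsilon)\,\frac1N\sum_i\{e^{-u_{\epsilon,i}}q_i(y)-1\}^2\,dy .
\]
By Fatou's lemma, the integrated risk under $R_0=11^\top$ is at most $\bar\cR(q)$ for every such $\pi$.

(i) It follows that the risk under $R_0$ is at most $r_0$ for almost every $\tau$. Write $\sigma_i^2=c_i\theta$ with $c_1=1$. Under $R_0$ we have $s_i^2=c_is_1^2$ and $\omega_i=\omega_1$. For fixed $(c_i)$ each $q_i$ is thus a function of $s_1^2$. With $\bar q=N^{-1}\sum q_i$, the loss equals
\[
(\omega_1\bar q-1)^2+\omega_1^2N^{-1}\sum_i(q_i-\bar q)^2 .
\]
For almost every $(c_i)$, Lemma \ref{lem:one} gives $\bar q=q_0$, and then the second term must vanish almost everywhere. Fubini's theorem completes the argument.

(ii) Let $V_0,\ldots,V_N$ be independent $\chi^2_k/k$ variables. Under $R_0$ with $\sigma_i^2=V_i$, we may write $s_i^2=V_iV_0$. Given $V_0$, the sample variances have the same law as under $\Sigma=V_0I$. Hence $V_0/\hat\sigma_J^2\to1$ in probability, where $J$ is a uniformly random index. So $\sigma_J^2/\hat\sigma_J^2$ converges in law to $V_1/V_0$, and Fatou's lemma gives
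\[
\liminf\bar\cR(q)\ge E(V_1/V_0-1)^2=\frac{4(k+2)}{(k-2)(k-4)} . \tag*{\qed}
\]

\pf{Theorem \ref{thm:four}}
If $R$ is singular, then $d=0$ almost surely and there is nothing to prove. Assume that it is not. In this proof the constants do not depend on $T_0$ or $\varepsilon$. Put $\gamma=1/10$, $u_l=\log(U_l/k)$ and $T=T(\tau)$, so that $y=\tau+u$. Let $\xi_l=(k-4)/U_l$ and $\psi(U_l)=\xi_l(\xi_l-1)$. The change in the $l$th loss relative to $q_0$ is
\begin{equation}\label{eq:change}
-2\varepsilon\,d\,h_l(y)\psi(U_l)+\varepsilon^2d^2h_l(y)^2\xi_l^2 .
\end{equation}

\emph{Step 1: a change of measure.}
The matrix $W=(z_j\cdot z_l)$ is Wishart with $k$ degrees of freedom and scale $R$, and $d=(\det W)^\gamma\prod U_l^{-\gamma}$. From the Wishart density,
\begin{equation}\label{eq:tilt}
E\{d\,\varphi(U)\}=c_k(\det R)^\gamma\,\mathbb E_R\varphi,\qquad
\mathbb E_R\varphi:=\tilde E\Big\{\varphi(U)\prod_lU_l^{-\gamma}\Big\},
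\end{equation}
where under $\tilde E$ the matrix $W$ has $k'=k+2\gamma$ degrees of freedom. We have $(1+U_l^{-2})\prod_j U_j^{-\gamma}\le C\sum_j(1+U_j^{-2.4})$, and $\chi^2_{k'}$ has negative moments of all orders below $2.6$. So for each $m$, the variables $(1+U_l^{-2})(1+|u|)^m\prod_j U_j^{-\gamma}$ are bounded in $L^{1.05}$ under $\tilde E$, uniformly in $R$.

The function $T(\cdot)$ is $1$-Lipschitz and at least $1$, so
\begin{equation}\label{eq:T}
T(\tau+su)^{-1}\le(1+|u|)/T\qquad(0\le s\le1).
\end{equation}
Now apply the same change of measure with $7\gamma$ in place of $\gamma$. It requires negative moments of order $28\gamma=2.8$ of $\chi^2_{k+14\gamma}$, which exist below order $3.2$. Together with (\ref{eq:T}), this gives $\|w\|_7\le C\Delta_4$.

\emph{Step 2: the gain from correlation.}
Let $\varrho=\max_{j\ne l}|\rho_{jl}|$. We claim that
\begin{equation}\label{eq:corr}
\mathbb E_R\psi(U_l)\ge0\ \text{ for all }l,\qquad \sum_l\mathbb E_R\psi(U_l)\ge c\varrho^2 .
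\end{equation}
Take $l=1$. For $j=2,3,4$ write $U_j^{-\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty\mu_j^{\gamma-1}e^{-\mu_jU_j}d\mu_j$, and let $D={\rm diag}(0,\mu_2,\mu_3,\mu_4)$. Multiplying the Wishart density by $e^{-{\rm tr}DW}$ produces the factor $\det(I+2DR)^{-k'/2}$ and changes the scale to $(R^{-1}+2D)^{-1}$. Let $v$ be the $(1,1)$ entry of this matrix. Matrix inversion reverses order, so the Sherman--Morrison formula gives
\[
v\le1-\frac{2\mu_j}{1+2\mu_j}\rho_{1j}^2\qquad(j=2,3,4).
\]
Under the new law $U_1\sim v\chi^2_{k'}$, and the mean of $U_1^{-\gamma}\psi(U_1)$ is a positive constant times
\[
v^{-\gamma}E\psi(v\chi_k^2)=\frac{k-4}{k-2}\,v^{-\gamma}(v^{-2}-v^{-1})\ge\frac{k-4}{k-2}(1-v)\ge0 .
\]
On $\mu\in[1,2]^3$, Hadamard's inequality gives $\det(I+2DR)\le125$. Integrating over $\mu$ yields $\mathbb E_R\psi(U_1)\ge c\max_{j\neq1}\rho_{1j}^2$, which proves (\ref{eq:corr}).

\emph{Step 3: the gain near independence.}
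Let $\Psi(R)$ be the matrix with entries $\mathbb E_R\{\psi(U_l)u_j\}$. By Step 1 it is bounded, and it is continuous at $R=I$. The measure $\mathbb E_I$ is a constant multiple of the law of four independent $\chi_k^2$ variables. Under that law $\psi$ has mean zero and changes sign once, from positive to negative. Hence $\Psi(I)=-\zeta I$ for some $\zeta>0$. Since $\sum t_l=0$ and centering is a projection of rank three,
\[
\sum_l\partial_lh_l(y)=-\frac3{T(y)^2}+\frac{2|t|^2}{T(y)^4}\le-\frac1{T(y)^2}.
\]
Also $1/T(y)\le h_l(y)\le3/T(y)$, and the first and second derivatives of $h_l$ are bounded by $C/T(y)^2$ and $C/T(y)^3$. Expand $h_l(\tau+u)$ to first order, bounding the remainder by (\ref{eq:T}) and Step 1. With (\ref{eq:corr}), this gives
\[
\sum_l\mathbb E_R\{h_l(y)\psi(U_l)\}\ge\frac{c\varrho^2}{T}+\frac{\zeta-C\|\Psi(R)-\Psi(I)\|}{T^2}-\frac C{T^3}.
\]
Choose $\varrho_0>0$ so that $C\|\Psi(R)-\Psi(I)\|\le\zeta/2$ when $\varrho\le\varrho_0$. For $\varrho>\varrho_0$, the first term dominates when $T$ is large. As $T\ge T_0$, we can choose $T_0$ so that the right side is at least $\zeta/(4T^2)$ in both cases.

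Finally $d^2\le d$ and $\mathbb E_R\{h_l(y)^2\xi_l^2\}\le C/T^2$. By (\ref{eq:change}) and (\ref{eq:tilt}), the sum of the four risks changes by at most $c_k\Delta_4(-\varepsilon\zeta/2+C\varepsilon^2)$. A small $\varepsilon$ completes the proof. \qed

\medskip
Four lemmas prepare for Theorem \ref{thm:minimax}. Let $p_n$ be the probability that two independent draws from $F$ differ by more than $n$.

\begin{lemma}\label{lem:prior}
The following hold for every prior.
\begin{enumerate}
\item[(i)] $A\le tB+Ce^{-t}$ for $t\ge1$.
\item[(ii)] $Pq^*\le1$, and $q^*(y)$ and $\ell(q^*)$ have $L^{6/5}(P)$ norms at most $C$.
\item[(iii)] $c\eta\le M(\eta)\le4n\eta+Cp_n+Ce^{-n/2}$ for $0<\eta\le1$ and $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use (\ref{eq:AB2}). If $e^u\le t$, then $e^{-u}\le te^{-2u}$. If $e^u>t$, then $e^{-u}\phi(u)\le Ce^{-t}$.

(ii) By Jensen's inequality, $q^*=E(\omega|y)/E(\omega^2|y)\le E(\omega^{-1}|y)$. So the moments of $q^*$ are bounded by those of $\chi_k^2/k$. H\"older's inequality then bounds $\|\omega q^*\|_{12/5}$.

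(iii) The lower bound follows from $B\le\nu^2$ and $\int B=P\omega^2\ge1$. For the upper bound, choose $x_0$ with $P(|y-x_0|>n)\le p_n$. The interval $|x-x_0|\le2n$ contributes at most $4n\eta$. Since $b(u)\le\nu^2e^{-u/2}$, the integral of $B$ outside it is at most $Cp_n+Ce^{-n/2}$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let the variances be fixed, and let $G=G_N$.
\begin{enumerate}
\item[(i)] Let $g$ be a function of $m\le4$ pairs $(\sigma^2,z)$. Suppose that $|g|\le g_0$, where $g_0$ depends on the first pair only and $Pg_0^{6/5}\le C$. Then $Z=|P_N^mg-P^mg|$ satisfies $EZ\le C\alpha^{1/12}$ and $\|Z\|_{6/5}\le C$.
\item[(ii)] $E\|F_N-F\|_\infty\le C\alpha^{1/3}$.
\item[(iii)] If each $\varphi_i$ is $l$-Lipschitz, then $N^{-1}\sum\varphi_i(z_i)$ deviates from its mean by more than $t$ with probability at most $2\exp\{-t^2/(2l^2\alpha)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
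Take at most eight indices, possibly repeated. The law of the corresponding $z$'s is within total variation distance $C\sum|\rho|$ of the law of independent copies, where the sum is over pairs of positions. This follows from Pinsker's inequality if the sum is at most $1/2$, and it is trivial otherwise. The average of $|\rho_{ij}|$ is at most $\alpha$. Expanding the square therefore gives
\begin{equation}\label{eq:bdd}
E(P_N^mg-P^mg)^2\le C\alpha\qquad\text{if }|g|\le1 .
\end{equation}
For (i), split $g$ according to whether $g_0\le t$. This gives $EZ\le Ct\alpha^{1/2}+Ct^{-1/5}$, and we take $t=\alpha^{-5/12}$. The bound on $\|Z\|_{6/5}$ follows from $Z\le P_Ng_0+Pg_0$ and Jensen's inequality.

For (ii), apply (\ref{eq:bdd}) at the $j/m$ quantiles of the continuous function $F$. This gives the bound $1/m+C(m\alpha)^{1/2}$, and we take $m=\lceil\alpha^{-1/3}\rceil$.

For (iii), write the matrix of the $z_i$ as $R^{1/2}$ times a standard Gaussian matrix. As a function of the latter, the average is Lipschitz with constant $l(\|R\|_{\rm op}/N)^{1/2}\le l\alpha^{1/2}$. The Gaussian concentration inequality applies.
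\end{proof}

\begin{lemma}\label{lem:Q}
Let the variances be fixed.
\begin{enumerate}
\item[(i)] $\Pr(|Q|\le t)\le C(t/\alpha^2)^{1/12}$. Hence $\Pr(H\ge n)\le C(e^{-\sqrt n}/\alpha^2)^{1/12}$ for $n\ge1$.
\item[(ii)] $\Pr(|Q|>C\alpha^{1/8})\le C\exp(-c\alpha^{-1/2})$.
\item[(iii)] If at least $N/4$ variances lie in an interval $[u,mu]$, then $\Pr(\bar w<c_m)\le Ce^{-c/\alpha}$, where $c_m>0$ depends only on $k$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statistic $Q$ does not depend on the $\sigma_j$, so in (i) and (ii) we take them to be $1$.

(i) Choose $i$ with $\kappa_i\ge\alpha^2$. For $l=1,2$ write $z_{jl}=\rho_{ij}g_l+e_{jl}$, where $g_l=z_{il}$ is independent of the $e$'s. Given the $e$'s and columns $3,\ldots,k$, regard $Q$ as a function $Q(g_1,g_2)$. Let $g_1',g_2'$ be independent copies, and put $z_{jl}'=\rho_{ij}g_l'+e_{jl}$. By two applications of the Cauchy--Schwarz inequality and one of Jensen's, $\Pr(|Q|\le t)^4$ is at most the probability that $|Q|\le t$ at all four points of $\{g_1,g_1'\}\times\{g_2,g_2'\}$. On that event the double difference of $Q$, namely
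\[
\frac1N\sum_j\prod_{l=1}^2\Big(\arctan\frac{z_{jl}}{n_j}-\arctan\frac{z_{jl}'}{n_j}\Big),
\]
is at most $4t$ in absolute value. All nonzero summands have the sign of $\delta=(g_1-g_1')(g_2-g_2')$. By the mean value theorem, the $j$th has absolute value at least $|\delta|\rho_{ij}^2/V_j$, where
\[
V_j=n_j^{-2}\big(n_j^2+z_{j1}^2+z_{j1}'^2+z_{j2}^2+z_{j2}'^2\big)^2 .
\]
We have $EV_j\le C$ because $k-2\ge3$. Let $\bar V$ be the average of the $V_j$ with weights proportional to $\rho_{ij}^2$. By Jensen's inequality, the double difference has absolute value at least $|\delta|\alpha^2/\bar V$. Markov's and H\"older's inequalities now give
\[
\Pr(|Q|\le t)^4\le(4t/\alpha^2)^{1/3}(E\bar V)^{1/3}(E|\delta|^{-1/2})^{2/3}\le C(t/\alpha^2)^{1/3}.
\]
Since $|Q|\le\pi^2/4<e$, the event $H\ge n\ge1$ implies $|Q|\le e^{-\sqrt n}$.

(ii) Let $r=\alpha^{1/8}$, and multiply the $j$th summand of $Q$ by $\min(1,n_j/r)$. The result has mean zero and is $C/r$-Lipschitz in $z_j$. The change is at most $C(2-n_j/r)_+$, which is $C/r$-Lipschitz and has mean at most $Cr$. Apply Lemma \ref{lem:avg}(iii) to both averages with $t=r$.

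(iii) For $l\le4$, let $\chi_l(z)=(1-10|z-\iota_l|)_+$, where $\iota_l$ is the $l$th coordinate vector. Suppose that four variances lie in $[u,mu]$ and that the $l$th of the four $z$'s lies in the support of $\chi_l$ for each $l$. Then $d\ge c$, and $T(y)$ is bounded in terms of $k$ and $m$. Hence
\[
\bar w\ge c_m'\prod_{l=1}^4\frac1N\sum_i\I(\sigma_i^2\in[u,mu])\chi_l(z_i).
\]
Each of the four averages has mean at least $c$, and Lemma \ref{lem:avg}(iii) applies to it.
\end{proof}

Let $\cL^S=N^{-4}\sum_{i,j,l,m}\{\omega_iq_1^{(4)}(x_i,x_j,x_l,x_m)-1\}^2$. Convexity, the symmetry of the four positions and Theorem \ref{thm:four} give
\begin{equation}\label{eq:base}
\cL(q^S)\le\cL^S,\qquad E\cL^S\le r_0-c_1\Delta(\Sigma),\qquad\|\bar w\|_7\le C\Delta(\Sigma),
\end{equation}
where $c_1>0$ depends only on $k$.

\begin{lemma}\label{lem:crude}
Let the variances be fixed. For each integer $n\ge1$ there is a random variable $Y_n\ge0$ such that $\cL^S\ge r(G_N)-Y_n$ and
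\[
\cL\{q^F(\lambda)\}\le r(G_N)+C/\lambda+Y_n\quad\text{for all $\lambda\in[1,n]$ with }\lambda^3\hat p_n\le1 .
\]
Moreover $EY_n\le Cn^3\alpha^{1/36}$ and $\|Y_n\I(H=n)\|_{7/6}\le Cn^3e^{-c\sqrt n}$.
\end{lemma}

\begin{proof}
Let $\eta=\alpha^{1/6}$ and $Z=\min(1,\|F_N-F\|_\infty/\eta)$. Fix $i$ and evaluate all functions at $y_i$. Put $q_\lambda=\min(q^*,\lambda)$, $q^F=q_i^F(\lambda)$ and
\begin{equation}\label{eq:e}
e_i=(|\hat A-A|+|\hat B-B|)/B .
\end{equation}
We claim that $|q^F-q_\lambda|\le8\lambda\min(1,e_i)$. This is clear if $e_i>1/2$. If $e_i\le1/2$ and $q^*\le2\lambda+1$, it follows from $|\hat A/\hat B-q^*|\le2(1+q^*)e_i$. If $e_i\le1/2$ and $q^*>2\lambda+1$, then $\hat A/\hat B\ge(2q^*-1)/3\ge\lambda$, so both rules equal $\lambda$.

Suppose that $B>\eta$. Since $a$ and $b$ have bounded variation, $\min(1,e_i)\le CZ$. Hence $\ell(q^F)\le\ell(q_\lambda)+C\lambda^2(1+\omega_i^2)Z$. By convexity and $\ell(0)=1$, we also have $\ell(q_\lambda)\le\ell(q^*)+\I(q^*>\lambda)$. If instead $B\le\eta$, we use $\ell(q^F)\le\lambda^2\omega_i^2+1\le2\lambda^2\omega_i^2+1/(\lambda\omega_i)$. In both cases
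\[
\ell(q^F)\le\ell(q^*)+\frac{q^*+\omega_i^{-1}}{\lambda}+2\lambda^2\omega_i^2\,\I(B\le\eta)+C\lambda^2(1+\omega_i^2)Z .
\]
Average over $i$. We have $P\ell(q^*)=r(G_N)$ and $P(q^*+\omega^{-1})\le2$. By (\ref{eq:AB}) and Lemma \ref{lem:prior}(iii),
\[
\lambda^2P\{\omega^2\I(B\le\eta)\}\le\lambda^2M(\eta)\le4n^3\eta+Cn^2|\hat p_n-p_n|+C/\lambda .
\]
Next, write $\cL^S=P_N^4g$. Given its last three arguments, $q_1^{(4)}$ is a rule based on a single row, for which the sample variance is sufficient. So $P^4g\ge r(G_N)$. Both inequalities of the lemma therefore hold with
\begin{align*}
Y_n=Cn^3\Big[&|(P_N-P)\ell(q^*)|+|(P_N-P)(q^*+\omega^{-1})|+|(P_N-P)\{\omega^2\I(B\le\eta)\}|\\
&+|\hat p_n-p_n|+|P_N^4g-P^4g|+\eta+Z\,P_N(1+\omega^2)\Big].
\end{align*}
Lemma \ref{lem:avg}(i) applies to the first five terms, by Lemma \ref{lem:prior}(ii) and $g\le1+\omega_1^2$. By H\"older's inequality and Lemma \ref{lem:avg}(ii), the last term has mean at most $C(EZ)^{1/6}\le C\alpha^{1/36}$. Thus $EY_n\le Cn^3\alpha^{1/36}$ and $\|Y_n\|_{6/5}\le Cn^3$.

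It follows that $E\{Y_n\I(H=n)\}\le Cn^3\min\{\alpha^{1/36},\Pr(H=n)^{1/6}\}$. If $\alpha\le e^{-\sqrt n/4}$, the first entry of the minimum is at most $e^{-c\sqrt n}$. Otherwise the second is at most $Ce^{-c\sqrt n}$, by Lemma \ref{lem:Q}(i). Interpolation between $L^1$ and $L^{6/5}$ gives the last assertion.
\end{proof}

\pf{Theorem \ref{thm:minimax}}
Since $\bar w\le1$, on $K$ we have
\[
H\ge\Lambda\ge C_0,\qquad 1/\Lambda\le\bar w/C_0,\qquad 1\le H\bar w,\qquad\Lambda^3\hat p_H\le1 .
\]
By (\ref{eq:base}) and Lemma \ref{lem:crude},
\[
\cL(\hat q)\le\cL^S+\I(K)(C/\Lambda+2Y_H)\le\cL^S+\frac{C\bar w}{C_0}+2\bar w\sum_{n\ge C_0}nY_n\I(H=n).
\]
Take expectations, using H\"older's inequality with exponents $7$ and $7/6$. By (\ref{eq:base}),
\[
\cR(\hat q)\le r_0-\Delta(\Sigma)\Big(c_1-\frac C{C_0}-C\sum_{n\ge C_0}n^4e^{-c\sqrt n}\Big).
\]
The expression in parentheses is at least $c_1/2$ once $C_0$ is large enough. \qed

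\pf{Theorem \ref{thm:every}}
(i) By Lemma \ref{lem:Q}(ii), $H\to\infty$ in probability. By tightness, $p_n\to0$ as $n\to\infty$, uniformly along the sequence. For fixed $n$, we have $\hat p_n-p_n\to0$ in probability, and $\Lambda\ge\min(n,\hat p_n^{-1/3})$ when $H\ge n$. Hence $\Lambda\to\infty$ in probability. Tightness and Lemma \ref{lem:Q}(iii) then give $\Pr(K)\to1$. By Lemma \ref{lem:crude},
\[
\cR(\hat q)-r(G_N)\le E\{\I(K)C/\Lambda\}+C\sum_{n\ge1}n^3\min(\alpha^{1/36},e^{-c\sqrt n})+\|\cL^S\|_{6/5}\Pr(K^c)^{1/6}.
\]
All three terms tend to zero.

(ii) By (\ref{eq:order}), $N\to\infty$. Realize the variances as initial segments of one independent sequence. Almost surely $G_N$ converges weakly to $G$, so (i) applies conditionally. The conditional risk is at most $r_0$, so Fatou's lemma gives $\limsup\{\cR(\hat q)-Er(G_N)\}\le0$. Finally $Er(G_N)\le r(G)$, because $r(G_N)$ is at most the risk under $G_N$ of the Bayes rule for $G$. \qed

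\medskip
The next lemma takes the place of the leave-one-out argument that is available under independence.

\begin{lemma}\label{lem:cond}
Let $\varphi_j:\mathbb R^k\to[0,1]$ be even functions. Put $m_j=E\varphi_j(z_j)$, $v_j^2=m_j+e^{-L}$ and $Z=N^{-1}\sum_j\{\varphi_j(z_j)-m_j\}$. If $|z|^2\le L$, then
\[
|E(Z\mid z_i=z)|\le CL^2\kappa_i,\qquad
E(Z^2\mid z_i=z)\le\frac{CL}{N^2}\sum_{j,l\ne i}\rho_{jl}^2v_jv_l+CL^4\kappa_i^2 .
\]
\end{lemma}

\begin{proof}
Write $\rho_j=\rho_{ij}$. The indices with $|\rho_j|>1/L$, which include $i$, contribute at most $L^2\kappa_i$ to $|Z|$. For the others, write $z_j=\rho_jz+(1-\rho_j^2)^{1/2}e_j$. The $e_j$ are standard normal and jointly Gaussian with cross-covariances $\tilde\rho_{jl}I_k$, where $|\tilde\rho_{jl}|\le2(|\rho_{jl}|+|\rho_j\rho_l|)$. For $|\rho|\le1/L$ and $e\sim N(0,I_k)$, define
\[
\mu_j(\rho)=E\varphi_j\big(\rho z+\sqrt{1-\rho^2}\,e\big),\qquad
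g_j(\rho)=E\big\{\varphi_j\big(\rho z+\sqrt{1-\rho^2}\,e\big)\,e\big\}.
\]
Because $\varphi_j$ is even, $\mu_j$ is even in $\rho$ and $g_j$ is odd.

On the ball of radius $3\sqrt L$, the density of $N(\rho z,(1-\rho^2)I_k)$ is at most $C$ times the standard normal density. Its mass outside the ball is at most $Ce^{-L}$. Hence $\mu_j(\rho)\le Cv_j^2$. The derivative of its logarithm with respect to $\rho$ is
\[
\frac{e\cdot z}{\sqrt{1-\rho^2}}+\frac{\rho(k-|e|^2)}{1-\rho^2}.
\]
Differentiating under the integral gives $|\mu_j''|\le CL$, and with the Cauchy--Schwarz inequality it gives $|g_j'|\le C(L\mu_j)^{1/2}$. Therefore
\[
|\mu_j(\rho_j)-m_j|\le CL\rho_j^2,\qquad |g_j(\rho_j)|\le C\sqrt L\,|\rho_j|v_j .
\]
The first inequality proves the bound on the conditional mean. By Mehler's expansion, the conditional covariance of $\varphi_j(z_j)$ and $\varphi_l(z_l)$ is at most
\[
|\tilde\rho_{jl}|\,|g_j(\rho_j)|\,|g_l(\rho_l)|+\tilde\rho_{jl}^2\{\mu_j(\rho_j)\mu_l(\rho_l)\}^{1/2}\le CL(\rho_{jl}^2+\rho_j^2\rho_l^2)v_jv_l .
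\]
Sum over $j$ and $l$, and use $v_j^2\le2$ in the terms containing $\rho_j^2\rho_l^2$.
\end{proof}

\pf{Theorem \ref{thm:F}}
We may assume that $\alpha$ is below a small constant. Otherwise the result follows from $\cR\le C\bar\lambda^2$ and $M(\eta)\ge c\eta$. Let $\eta_i=\kappa$ for fixed variances and $\eta_i=\alpha^2+\kappa_i$ for random variances. Let $\cF_i$ be generated by $(\sigma_i^2,z_i)$, evaluate all functions at $y_i$, and put
\[
D_i=\{U_i\le L,\ B>\eta_i\}\in\cF_i .
\]
Since $e^{-L}\le\alpha^8$ and $\eta_i\ge\alpha^2$, Lemma \ref{lem:prior}(i) gives $q^*\le2L$ on $D_i$.

\emph{Step 1: conditional moments.}
Let $\epsilon_A=\hat A-A$ and $\epsilon_B=\hat B-B$. We claim that on $D_i$ each of them satisfies
\begin{equation}\label{eq:mom}
|E(\epsilon\mid\cF_i)|\le CL^2\eta_i,\qquad E(\epsilon^2\mid\cF_i)\le CL^4\eta_iB .
\end{equation}
Condition also on all the variances. Apply Lemma \ref{lem:cond} to
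\[
\varphi_j(z)=\nu^{-2}a\{\log(\sigma_j^2|z|^2/k)-y_i\},
\]
and to the same functions with $b$ in place of $a$. Let $m$ stand for $A/\nu^2$ or $B/\nu^2$ accordingly, so that $m+e^{-L}\le CLB$ on $D_i$.

For fixed variances $N^{-1}\sum m_j=m$, and $v_jv_l\le(v_j^2+v_l^2)/2$ gives $N^{-2}\sum\rho_{jl}^2v_jv_l\le\kappa(m+e^{-L})$.

For random variances, given $\cF_i$ the $m_j$ with $j\ne i$ are independent, lie in $[0,1]$ and have mean $m$. So $N^{-2}\sum_{j,l\ne i}\rho_{jl}^2v_jv_l$ has conditional mean at most $\alpha^2(m+e^{-L})$. The additional error $N^{-1}\sum m_j-m$ has conditional mean at most $1/N$ in absolute value, and conditional second moment at most $m/N+1/N^2$.

In both cases (\ref{eq:mom}) follows, since $1/N\le\kappa_i\le\eta_i<B$.

\emph{Step 2: linearization.}
Let $q^F=q_i^F(\lambda)$, and let $e_i$ be as in (\ref{eq:e}). On $D_i$,
\begin{equation}\label{eq:lin}
|q^F-q^*|\le2\bar\lambda e_i,\qquad \Big|q^F-q^*-\frac{\epsilon_A-q^*\epsilon_B}{B}\Big|\le6\bar\lambda e_i^2 .
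\end{equation}
Indeed, if $e_i\le1/2$, then $\hat B\ge B/2$ and $\hat A/\hat B\le2q^*+1\le\lambda$, so $q^F-q^*=(\epsilon_A-q^*\epsilon_B)/\hat B$. If $e_i>1/2$, use $|q^F-q^*|\le\bar\lambda$. These bounds hold pathwise, so $\lambda$ may depend on the data. Now
\[
\ell(q^F)-\ell(q^*)=\omega_i^2(q^F-q^*)^2+2\omega_i(\omega_iq^*-1)(q^F-q^*).
\]
The factor $\omega_i(\omega_iq^*-1)$ is $\cF_i$-measurable. On $D_i$ it is at most $3L\omega_i^2$ in absolute value, since $1/\omega_i\le L$. By (\ref{eq:mom}) and (\ref{eq:lin}),
\[
E\{\ell(q^F)-\ell(q^*)\mid\cF_i\}\le C\bar\lambda^2L^4\omega_i^2\eta_i/B\qquad\text{on }D_i .
\]

\emph{Step 3: summation.}
If $U_i\le L$ and $B\le\eta_i$, then $\ell(q^F)\le\bar\lambda^2\omega_i^2+1\le2\bar\lambda^2\omega_i^2$. The event $U_i>L$ has probability at most $Ce^{-L/4}\le C\alpha^2$, and on it $\ell(q^F)\le C\bar\lambda^2$. The rule $q^*(y_i)$ has average risk $r(G)$ whatever $R$ is. So the regret is at most
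\[
C\bar\lambda^2L^4\,\frac1N\sum_iE\big[\omega_i^2\min\{1,\eta_i/B(y_i)\}\big]+C\bar\lambda^2\alpha^2 .
\]
By (\ref{eq:AB}), the average equals $M(\kappa)$ for fixed variances. For random variances it equals $N^{-1}\sum M(\eta_i)$, which is at most $M(2\alpha^2)\le2M(\alpha^2)$ by concavity. Finally, $\alpha^2\le CM(\eta)$. \qed

\pf{Corollary \ref{cor:F}}
From here on, constants may also depend on $\beta$. If $G\in\cG_\beta$, Markov's inequality gives
\begin{equation}\label{eq:tail}
P(|y-\log u|>t)\le Ce^{-ct},
\end{equation}
so $p_n\le Ce^{-cn}$. Lemma \ref{lem:prior}(iii), with $n$ of order $\log(e/\eta)$, yields
\begin{equation}\label{eq:M}
M(\eta)\le C\eta\log(e/\eta).
\end{equation}
Since $L\le8\log(eN)$ and $\eta\ge1/N$, the corollary follows from Theorem \ref{thm:F}. \qed

\pf{Theorem \ref{thm:rate}}
(i) By (\ref{eq:order}), $L$ and $\log(e/\eta)$ have the same order. By Theorem \ref{thm:minimax}, we may assume that $\alpha$ is below a small constant. Choose $m$, depending only on $\beta$, such that $G$ gives mass at least $1/2$ to an interval whose endpoints have ratio $m$. For a small constant $c_2$, let $n_0=\lfloor c_2L^2\rfloor$ and
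\[
\Omega=\{n_0\le H\le1600L^2,\quad\hat p_{n_0}\le(1600L^2)^{-3},\quad\bar w\ge c_m\}.
\]
We claim that $\Pr(\Omega^c)\le C\alpha^{24}$. The two bounds on $H$ are handled by Lemma \ref{lem:Q}(i) and (ii). By (\ref{eq:tail}), $E\hat p_{n_0}\le2P(|y-\log u|>n_0/2)\le Ce^{-cL^2}$, so Markov's inequality handles $\hat p_{n_0}$. The bound on $\bar w$ follows from Lemma \ref{lem:Q}(iii). For random variances, the hypothesis of that lemma fails with probability at most $e^{-N/8}\le e^{-1/(8\alpha^2)}$, by Hoeffding's inequality.

On $\Omega$ we have $\Lambda=H\ge5L$, and $K$ occurs because $\alpha$ is small. Let $\lambda=\Lambda$ on $\Omega$ and $\lambda=5L$ elsewhere. Then $\hat q=q^F(\lambda)$ on $\Omega$, and everywhere $\cL(\hat q)\le(1+H^2)P_N(1+\omega^2)$. Lemma \ref{lem:Q}(i) gives $\|1+H^2\|_{12}\le CL^4$. By H\"older's inequality with exponents $6/5$, $12$ and $12$,
\[
\cR(\hat q)\le\cR\{q^F(\lambda)\}+CL^4\Pr(\Omega^c)^{1/12}\le\cR\{q^F(\lambda)\}+CL^4\alpha^2 .
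\]
Theorem \ref{thm:F} with $\bar\lambda=1600L^2$, together with (\ref{eq:M}), completes the proof of (i).

(ii) Let $m=\lfloor N\eta_0\rfloor\ge N\eta_0/2$. Take $R$ block diagonal with $n=\lceil N/m\rceil\le3/\eta_0$ blocks, each a matrix of ones of size at most $m$. Then $\kappa\le\eta_0$. Let $G$ be a point mass at an unknown $\theta$, so that $G\in\cG_\beta$ and $r(G)=0$. The data are equivalent to $kn$ independent $N(0,\theta)$ variables. The loss is convex in the $1/\hat\sigma_i^2$. Averaging them over $i$ and conditioning on the pooled sample variance therefore does not increase the risk. By Lemma \ref{lem:one} with $kn$ degrees of freedom, the supremum risk over $\theta$ is at least $2/(kn-2)>2\eta_0/(3k)$. \qed

\end{document}
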